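\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{parg}[thm]{}

\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\ma}{\mathcal}
\newcommand{\la}{\longrightarrow}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}

\title[Quasiparabolic bundles with arbitrary divisor]{Rank $2$ quasiparabolic bundles on $\pr^1$ with arbitrary divisor and linear subspaces of two quadrics}
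\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Let $f(s,t)$ be a binary form of degree $n$. If $f$ has distinct roots $p_1,\dotsc,p_n\in\pr^1$, a quasiparabolic structure at these points on a rank $2$ bundle $V$ can be recorded by the subsheaf $V'\subset V$ of sections whose value at each $p_j$ lies in the parabolic line. Written in this way, the notion makes sense for every $f$. We call \emph{quasiparabolic bundle of type $f$} a homomorphism $\ph\colon V'\to V$ of rank $2$ vector bundles on $\pr^1$, with $\deg V=0$, together with an isomorphism $\delta\colon(\det V')(n)\to\det V$ under which $\det\ph=f$. We say that it is \emph{stable} if
\begin{equation}\label{stab}
\deg L'+\deg L<-\frac n2
\end{equation}
for all line subbundles $L'\subset V'$ and $L\subset V$ with $\ph(L')\subset L$, and \emph{semistable} if the weak inequality holds. For odd $n$ the two conditions agree. For distinct roots they are the usual ones for the weights $\{0,\frac12\}$, see \S\ref{qpb}.

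Casagrande \cite{Cas} proved that for $n=2g+1$ distinct points, over an algebraically closed field of characteristic zero, the moduli space of stable bundles is the variety of $(g-2)$-planes in a smooth intersection of two quadrics in $\pr^{2g}$. We show that the points may collide in any way, and that the field may be replaced by any scheme; in particular $2$ need not be invertible.

\begin{thmA}
Let $S$ be a scheme, $g\geq 1$, and $f=\sum_{i=0}^{2g+1}a_is^{2g+1-i}t^i$ with arbitrary coefficients $a_i\in H^0(S,\Ol_S)$. In $\pr^{2g}_S$, with coordinates $x_0,\dotsc,x_g,y_1,\dotsc,y_g$, let $Z_f$ be the zero scheme of
\begin{equation}\label{quadrics}
Q_1=\sum_{i=0}^ga_{2i}x_i^2+\sum_{i=1}^gx_iy_i,\qquad
Q_2=\sum_{i=0}^ga_{2i+1}x_i^2-\sum_{i=1}^gx_{i-1}y_i.
\end{equation}
Then the scheme $\ma{G}_f$ of $(g-2)$-planes contained in $Z_f$ is a fine moduli space for stable quasiparabolic bundles of type $f$.
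\end{thmA}

\noindent Over an algebraically closed field, the pencils \eqref{quadrics} are exactly the pencils in $\pr^{2g}$ in which no member has more than one singular point (Proposition \ref{which}). They include the pencils of \cite{Cas}, so that Casagrande's theorem is a special case.

The parity of $n$ is not an obstacle either. For even $n$ there are strictly semistable bundles, and we describe the whole moduli stack. Let $\Gamma\subset\GL_2\times\GL_2$ be the group of pairs $(\gamma',\gamma)$ with equal determinants, acting on the space $\mathrm{M}_2$ of $2\times2$ matrices by $m\mapsto\gamma m\gamma'^{-1}$.

\begin{thmB}
Let $f$ be any binary form of degree $2g\geq2$ over a scheme $S$, and let $Q_1,Q_2$ be the forms \eqref{quadrics} attached to $tf$. Let $\ma{X}_f$ be the scheme of pairs $(\Pi,\alpha)$, where $\Pi\subset\Ol^{2g+1}$ is a subbundle of rank $g+1$, whose fibers meet $\{x_0=\dots=x_g=0\}$ in even dimension, and $\alpha\colon\Pi\to\mathrm{M}_2$ is a linear map, such that
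$$Q_1|_\Pi=0,\qquad Q_2|_\Pi=\det\circ\,\alpha.$$
Then the stack of semistable quasiparabolic bundles of type $f$ is isomorphic to $[\ma{X}_f/\Gamma]$.
\end{thmB}

\noindent Here $Q_1$ is a cone over a smooth quadric of even dimension, and the parity condition selects one of its two families of maximal linear subspaces.

Both theorems come from a single equivalence (Proposition \ref{master}), which also gives a modular description of the linear subspaces of any dimension, for any pencil. Let $R$ be a vector bundle on $\pr^1_S$ with a quadratic form with values in $\Ol(1)$. An \emph{$R$-bundle} is another such bundle $F$, with a homomorphism $R\to F$ preserving the forms. It is \emph{stable} if, on every geometric fiber over $S$, all non-zero isotropic subbundles orthogonal to the image of $R$ have slope less than $\frac12$.

\begin{thmC}
Assume that $R^\vee$ is globally generated on every fiber, with $h^0(R^\vee)=h$. There is a pencil of quadratic forms on a vector bundle $W_R$ of rank $2h-\rk R$ over $S$ such that, for $0\leq m\leq h$, the stack of stable unimodular $R$-bundles of rank $2m$ is isomorphic to the scheme of $(h-m-1)$-planes in the base locus of the pencil. Every pencil over $S$ is of the form $W_R$.
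\end{thmC}

\noindent For $R=\Ol(-g)$ with the form $f$, the base locus is $Z_f$. Thus the $(g-m)$-planes in $Z_f$ classify stable pairs consisting of a unimodular bundle $F$ of rank $2m$ and a section of $F(g)$ on which the form takes the value $f$. Theorem A corresponds to $m=2$, with $F=\sHom(V',V)(-g)$ and the determinant as quadratic form.

The argument in \cite{Cas} goes through a smooth hyperelliptic curve and the theorem of Desale and Ramanan \cite{DR} on quadrics in $\pr^{2g+1}$. We work on $\pr^1$ throughout, and use neither result. Our tools are hyperbolic reduction and its inverse, the hyperbolic extension of Kuznetsov \cite{Kuz}; paragraphs \ref{class} and \ref{unique} adapt his construction to $R$-bundles over an arbitrary base. The main point is that a stable $R$-bundle has a canonical hyperbolic extension, and that for unimodular $F$ this extension does not depend on $F$.

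Let us mention the closest related work. For a smooth intersection of two quadrics in $\pr^{2g+1}$, Ramanan \cite{Ram} described the varieties of linear subspaces by means of orthogonal and spin bundles on the hyperelliptic curve; see also \cite{Bho84}, and \cite{BHL} for the intersection itself in even dimension. Bhosle studied pencils in $\pr^{2g+1}$ in characteristic two \cite{Bho90} and for nodal curves \cite{Bho13}. In characteristic different from two, hyperbolic reductions of smooth pencils are used in \cite{JS}, and conic bundles with reduced discriminant are related to parabolic bundles and to intersections of quadrics in \cite{HH}. In characteristic two, \eqref{quadrics} is a case of the normal form of Dolgachev and Duncan \cite{DD}.

For colliding points, Komyo, Loray and Saito \cite[Th.~B]{KLS} found that for $n=5$, over $\mathbb{C}$, the moduli space of stable \emph{refined} parabolic bundles is a weak del Pezzo surface of degree $4$. As an application of Theorem A we extend this to all odd $n\geq5$ and all characteristics: the refined moduli space is a smooth weak Fano variety, with anticanonical model $\ma{G}_f$ (Proposition \ref{geometry}).

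\section{Preliminaries}
\subsection{Notations}
We set $P=\pr^1_S$, with coordinates $(s:t)$ and projection $\pi\colon P\to S$. Degrees, stability and the word ``fiberwise'' refer to the geometric fibers of $\pi$. An $(r-1)$-plane in a projective bundle is a subbundle of rank $r$; so $\ma{G}_f=S$ for $g=1$.

We identify a vector bundle on $S$ with its pull-back to $P$, and call it \emph{constant}. By cohomology and base change, a vector bundle $E$ on $P$ is constant if and only if $\mathbf{R}\pi_*E(-1)=0$.

Our moduli problems are posed on all $S$-schemes. Since every construction below commutes with base change, in the proofs the test scheme is again called $S$. A fine moduli space represents the functor of families, up to isomorphism and tensor product with a line bundle from the base.

\subsection{Quasiparabolic bundles}\label{qpb}
If $f$ is non-zero on every fiber, then $\ph$ is injective and determines $\delta$, so a bundle of type $f$ is just a subsheaf $V'\subset V$, locally free of rank $2$, such that the determinant of the inclusion has divisor $\{f=0\}$. Suppose that this divisor consists of disjoint sections $p_1,\dotsc,p_n$. Then $\ph$ has rank one along each $p_j$, and giving $V'$ amounts to giving the lines $\operatorname{Im}\ph_{p_j}\subset V_{p_j}$ (see \cite[\S1.2]{Cas}). In \eqref{stab} we must have $L'=L\cap V'$. If $L$ passes through exactly $e$ of these lines, then $\deg L'=\deg L-n+e$, and \eqref{stab} reads $e<\frac n2-2\deg L$. This is the condition of \cite[\S1.3]{Cas}.

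\subsection{Hyperbolic reduction}\label{red}
A \emph{quadratic bundle} is a vector bundle $E$ on $P$ with a quadratic form $q\colon E\to\Ol(1)$, possibly degenerate. Its polar form is $b(x,y)=q(x+y)-q(x)-q(y)$, and $E$ is \emph{unimodular} if $b$ is a perfect pairing. A homomorphism is \emph{isometric} if it preserves $q$; it need not be injective. A \emph{pencil} is a constant quadratic bundle; its form is $sq_1+tq_2$ for two forms $q_1,q_2$ over $S$.

On an affine scheme, every quadratic form on a vector bundle can be written $x\mapsto c(x,x)$, where $c$ is bilinear and unique up to an alternating form. The same follows for pencils if $S$ is affine.

A homomorphism $A\to E$ of vector bundles is \emph{regular isotropic} if $q$ vanishes on it and the adjoint $E\to A^\vee(1)$ is surjective. Then $A$ is a subbundle, and $F=A^\perp/A$ is a quadratic bundle, the \emph{reduction} of $E$. Set $\mathrm{H}(A)=A\oplus A^\vee(1)$, with the form $\langle a,\mu\rangle$ given by the natural pairing. Suppose that $E\to A^\vee(1)$ has a section $\sigma$, and that $q(\sigma\mu)=\langle c\mu,\mu\rangle$ for some $c\colon A^\vee(1)\to A$. Then $\sigma-c$ is an isotropic section, and it gives a \emph{splitting}
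$$E\cong\mathrm{H}(A)\perp F,$$
that is, an isometric isomorphism inducing the identity on $A$ and on $F$. In particular splittings exist over affine open subsets of $P$, so $E$ and $F$ are unimodular at the same points.

Expanding the form, one finds that the isometric automorphisms of $\mathrm{H}(A)\perp F$ inducing the identity on $A$ and on $A^\perp/A$ are the maps
\begin{equation}\label{unip}
u_{v,c}(a,\mu,x)=(a-v^*x+c\mu,\ \mu,\ x+v\mu).
\end{equation}
Here $v\colon A^\vee(1)\to F$ and $c\colon A^\vee(1)\to A$ satisfy $\langle c\mu,\mu\rangle=-q(v\mu)$, and $v^*$ is defined by $\langle v^*x,\mu\rangle=b(x,v\mu)$. The map $u_{v,c}\mapsto v$ is a group homomorphism. Its kernel consists of the $u_{0,c}$ with $c$ alternating, and is central.

\subsection{Stable $R$-bundles}\label{Rb}
Let $(R,q_R)$ be a quadratic bundle with $R^\vee$ fiberwise globally generated. To an $R$-bundle $\ph\colon R\to F$ we attach the complex, in degrees $0$ and $1$,
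$$K(F)=\bigl[F(-1)\stackrel{d}{\la}R^\vee\bigr],\qquad dx=b(x,\ph(\cdot)).$$
Then \emph{$F$ is stable if and only if $\HH^0(K(F))=0$ on every fiber}. Indeed, a non-zero map $\Ol(1)\to F$ is isotropic, because $H^0(\Ol(-1))=0$, and it generates a line subbundle of degree at least $1$. Conversely, every subbundle of positive slope receives a non-zero map from $\Ol(1)$.

On every fiber we have $H^1(R^\vee)=0$, hence $\HH^2(K(F))=0$. Therefore $F$ is stable if and only if the perfect complex $\mathbf{R}\pi_*K(F)$ is a vector bundle placed in degree $1$. We say that $F$ is \emph{acyclic} if $\mathbf{R}\pi_*K(F)=0$.

\subsection{Forms of rank $4$}\label{four}
The action of $\Gamma$ on $(\mathrm{M}_2,\det)$ gives a central extension of smooth group schemes over $\Z$ (see \cite[\S C.6]{Con}):
\begin{equation}\label{so4}
1\la\Gm\la\Gamma\la\SO_4\la1.
\end{equation}
Let $F$ be a rank $4$ bundle on $P$, with a unimodular form with values in $\Ol(n-2g)$. \'Etale locally on $P$ it is isomorphic to $(\mathrm{M}_2,\det)$. The two rulings of the associated quadric surfaces define an \'etale double cover of $P$, which comes from $S$ because $\pr^1$ is simply connected. An \emph{orientation} is a section of this cover. The lines of the chosen ruling are parametrized by a smooth conic bundle $C\to P$.

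A triple $(V',V,\delta)$ as in the introduction, with $V$ of any degree, gives such a form, namely $\det$ on $\sHom(V',V)(-g)$. We orient it by the subspaces $\Hom(V'_p,L)$, for $L$ a line in $V_p$, so that $C=\pr(V)$.

Conversely, by \eqref{so4} the triples inducing a given oriented $F$ form a $\Gm$-gerbe over $P$. Forgetting $V'$ and $\delta$ gives a morphism of $\Gm$-gerbes, hence an equivalence, to the gerbe of rank $2$ bundles $V$ with $\pr(V)\cong C$. This gerbe is trivial \'etale locally on $S$. Indeed, a geometric fiber of $C\to S$ is a ruled surface, so it has a section with non-negative self-intersection. The scheme of sections of $C\to P$ is smooth over $S$ at the corresponding point. Thus, \'etale locally on $S$, the conic bundle has a section and is of the form $\pr(V)$.

Two triples inducing the same oriented $F$ differ by a line bundle on $P$. So the parity of $\deg V$ is a well-defined locally constant function on $S$; we call $F$ \emph{even} if $\deg V$ is even. Line bundles of degree zero on $P$ come from $S$, and we conclude that \emph{the stack of triples with $\deg V=0$ is a $\Gm$-gerbe over the stack of even oriented forms}.

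Finally, transposition identifies $\sHom(V',V)$ with $\sHom(V^\vee,V'^\vee)$ and exchanges the rulings, and $\deg V'^\vee=n-\deg V$. Hence \emph{for odd $n$, every $F$ has exactly one even orientation}.

\section{Proof of the Theorems}
\begin{parg}\label{model}
Let $R$ be as in \S\ref{Rb}. We begin by constructing a unimodular acyclic $R$-bundle $H$, and the pencil $W_R$.

Set $U=(\pi_*R^\vee)^\vee$, a vector bundle of rank $h$. The evaluation map gives an exact sequence $0\to M\to U^\vee\to R^\vee\to0$; let $\nu\colon R\to U$ be its dual. Since $\mathbf{R}\pi_*M=0$, the bundle $M(1)$ is constant, and therefore $\mathbf{R}\pi_*\bigl((\wedge^2M)(1)\bigr)=0$. By splitting the sequence locally, one sees that
$$0\la\wedge^2M\la\wedge^2U^\vee\la U^\vee\otimes R^\vee\la\Sym^2R^\vee\la0$$
is exact. Assume that $S$ is affine. Twisting by $\Ol(1)$ and using $H^1((\wedge^2U^\vee)(1))=0$, we get an exact sequence
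\begin{equation}\label{koszul}
0\to H^0\bigl((\wedge^2U^\vee)(1)\bigr)\to\Hom(R,U^\vee(1))\to H^0\bigl((\Sym^2R^\vee)(1)\bigr)\to0.
\end{equation}
The first map sends an alternating $c\colon U\to U^\vee(1)$ to $c\nu$. The second sends $\beta$ to the quadratic form $x\mapsto\langle\beta x,\nu x\rangle$. Choose $\beta$ mapping to $q_R$, and set
$$H=\mathrm{H}(U^\vee(1))=U^\vee(1)\oplus U,\qquad\ph_H=(\beta,\nu)\colon R\to H.$$
This is a unimodular $R$-bundle. By \eqref{koszul}, two choices of $\beta$ are related by a unique $u_{0,c}$. Hence the construction glues over any $S$, and commutes with base change.

On the summand $U^\vee\subset H(-1)$ the differential of $K(H)$ is the evaluation map. So $H$ is acyclic and the differential is surjective. It follows that
$$W_R:=\ph_H(R)^\perp\subset H$$
is a subbundle of rank $2h-\rk R$ with $\mathbf{R}\pi_*W_R(-1)=0$, that is, a pencil.
\end{parg}

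\begin{parg}\label{acyclic}
We claim that \emph{$W'\mapsto H\perp W'$ is an equivalence from the groupoid of pencils to the groupoid of acyclic $R$-bundles}. We may assume that $S$ is affine.

Let $\ph\colon R\to E$ be acyclic. Then $d$ identifies $\mathbf{R}\pi_*E(-1)$ with $U^\vee$. This gives a canonical map $j\colon U^\vee(1)\to E$, whose adjoint $j^*\colon E\to U$ satisfies $j^*\ph=\nu$. The form $q\circ j$ is a section of $(\Sym^2U)(-1)$, so it is zero.

On a fiber, $H^1(E(-1))=0$, so $E$ is globally generated and $H^1(E)=0$. The image of $j^*$ is then $U_1\otimes\Ol$, where $U_1$ is the image of $H^0(E)\to U$. It contains the image of $\nu$, and a section of $R^\vee$ vanishing on $R$ is zero; hence $U_1=U$. By base change $\pi_*E\to U$ is surjective, so $j^*$ has a section over $P$. As $U$ is constant, \S\ref{red} gives a splitting
$$E\cong\mathrm{H}(U^\vee(1))\perp W'$$
over all of $P$. The first summand accounts for all of $\mathbf{R}\pi_*E(-1)$, so $W'$ is a pencil.

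Write $\ph=(\beta',\nu,w)$. Since $\Hom(R,W')=\Hom(U,W')$, we have $w=v\nu$ for a unique $v\colon U\to W'$. There exists an automorphism $u_{-v,c}$, again because $U$ is constant, and after applying it we have $w=0$. Now $\langle\beta'x,\nu x\rangle=q_R(x)$, so by \eqref{koszul} some $u_{0,c}$ carries $\beta'$ to $\beta$. Thus $E\cong H\perp W'$ as an $R$-bundle.

An isomorphism of $R$-bundles $H\perp W'\to H\perp W''$ commutes with the canonical maps $j$, so it induces an isomorphism $\gamma\colon W'\to W''$ of the reductions. Its composition with $\mathrm{id}\perp\gamma^{-1}$ is some $u_{v,c}$ fixing $(\beta,\nu,0)$. Then $v\nu=0$, so $v=0$ and $c$ is alternating. Also $c\nu=0$, so $c=0$ by \eqref{koszul}. The isomorphism is therefore $\mathrm{id}\perp\gamma$, and the claim is proved.
\end{parg}

\begin{parg}\label{class}
Let $\ph\colon R\to F$ be an $R$-bundle, and $\Lambda$ a vector bundle on $S$. An \emph{extension of $F$ by $\Lambda$} consists of an $R$-bundle $\ph_E\colon R\to E$, a regular isotropic map $\Lambda\to E$ orthogonal to $\ph_E(R)$, and an isomorphism of $R$-bundles $\Lambda^\perp/\Lambda\cong F$.

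Assume that $S$ is affine. Let $P_0,P_1$ be the standard charts of $P$, and $P_{01}$ their intersection. Given an extension, choose splittings $\theta_i\colon E\to\mathrm{H}(\Lambda)\perp F$ over $P_i$, and write
$$\theta_i\ph_E=(\rho_i,0,\ph),\qquad\theta_1\theta_0^{-1}=u_{v,c}.$$
Then $\rho_i$ is a section of $\Lambda\otimes R^\vee$ over $P_i$, and $v$ is a section of $\Lambda\otimes F(-1)$ over $P_{01}$. By \eqref{unip},
$$\rho_0-\rho_1=v^*\ph=dv.$$
So $(v,\rho_0,\rho_1)$ is a \v{C}ech $1$-cocycle of the complex $\Lambda\otimes K(F)$. Replacing $\theta_i$ by $u_{v_i,c_i}\theta_i$ adds the coboundary $(v_1-v_0,-dv_0,-dv_1)$, and every coboundary occurs because the $P_i$ are affine. We obtain a class
$$e\in\HH^1(\Lambda\otimes K(F))=\Hom\bigl(\Lambda^\vee,\HH^1(K(F))\bigr).$$

The subcomplex $[\Lambda^\perp(-1)\to R^\vee]$ of $K(E)$ has quotient $\Lambda^\vee$. It maps onto $K(F)$ with kernel $\Lambda(-1)$, which has no cohomology. This yields an exact triangle
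$$\mathbf{R}\pi_*K(F)\la\mathbf{R}\pi_*K(E)\la\Lambda^\vee\la\mathbf{R}\pi_*K(F)[1].$$
To compute the last map, lift $\mu\in\Lambda^\vee$ to $\theta_i^{-1}(0,\mu,0)$ over $P_i$. The difference of the two lifts has image $v\mu$ in $F(-1)$, and their images in $R^\vee$ are $\langle\rho_i,\mu\rangle$. So the last map is $e$, up to sign. By \S\ref{Rb} we deduce that \emph{$E$ is acyclic if and only if $F$ is stable and $e$ is an isomorphism}.
\end{parg}

\begin{parg}\label{unique}
Keep $S$ affine, and let $F$ be stable. We show that \emph{every class $e$ comes from an extension, which is unique up to a unique isomorphism}.

Represent $e$ by a cocycle $(v,\rho_0,\rho_1)$. Since $P_{01}$ is affine, there exists an automorphism $u_{v,c}$ over $P_{01}$. We use it to glue two copies of $\mathrm{H}(\Lambda)\perp F$. The maps $(\rho_i,0,\ph)$ are isometric and glue as well, and we get an extension with class $e$.

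Given two extensions with class $e$, we can choose the splittings so that the cocycles are equal. The transition maps are then $u_{v,c}$ and $u_{v,c'}$, where $c'-c$ is alternating, that is, a section of $(\wedge^2\Lambda)(-1)$ over $P_{01}$. This bundle has $H^1=0$, so $c'-c=c_1-c_0$ with $c_i$ alternating over $P_i$. The maps $u_{0,c_i}$ fix $(\rho_i,0,\ph)$, and glue to an isomorphism of extensions.

An automorphism of an extension is given by maps $u_{v_i,c_i}$ over $P_i$, with $v_0=v_1$ on $P_{01}$ and $dv_i=0$. Since $\HH^0(\Lambda\otimes K(F))=0$, we have $v_i=0$. Then the $c_i$ glue to a global section of $(\wedge^2\Lambda)(-1)$, so they vanish too.

Together with \ref{class}, this shows that a stable $R$-bundle has an acyclic extension $(E,\Lambda)$, with $\Lambda=(\mathbf{R}^1\pi_*K(F))^\vee$, and that any two acyclic extensions are uniquely isomorphic. By gluing, this conclusion holds over any $S$.
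\end{parg}

\begin{prop}\label{master}
The stack of stable $R$-bundles is equivalent to the stack of pairs $(W',\Lambda)$, where $W'$ is a pencil and $\Lambda\subset W_R\perp W'$ is a constant isotropic subbundle which is regular in $H\perp W'$. The $R$-bundle $F$ attached to $(W',\Lambda)$ is the reduction of $H\perp W'$ along $\Lambda$, and
\begin{equation}\label{ranks}
\rk\Lambda=h-\deg F,\qquad\rk W'=\rk F-2\deg F.
\end{equation}
\end{prop}
\begin{proof}
By \ref{class} and \ref{unique}, reduction is an equivalence from pairs $(E,\Lambda)$, with $E$ acyclic and $\Lambda$ constant, regular isotropic and orthogonal to $\ph_E(R)$, to stable $R$-bundles. By \ref{acyclic} we have $E=H\perp W'$ canonically, and then $\ph_E(R)^\perp=W_R\perp W'$. Finally $E$ has degree $h$ and rank $2h+\rk W'$. Reduction lowers the degree by $\rk\Lambda$ and the rank by $2\rk\Lambda$, which gives \eqref{ranks}.
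\end{proof}

\begin{parg}\label{proofC}
We can now prove Theorem C. If $F$ is unimodular of rank $2m$, then $F\cong F^\vee(1)$, so $\deg F=m$. By \eqref{ranks}, $W'=0$ and $\rk\Lambda=h-m$. Conversely, as $H$ is unimodular, every isotropic subbundle $\Lambda\subset W_R$ is regular in $H$ and has unimodular reduction. This proves the first assertion.

Let $W$ be a pencil, and $\Lambda_0\subset W$ a constant regular isotropic subbundle, for instance $\Lambda_0=0$. Let $R$ be $\Lambda_0^\perp/\Lambda_0$ with the opposite of the induced form. We show that $W\cong W_R$.

We use \ref{class} and \ref{unique} for $0$-bundles, for which ``acyclic'' means ``constant''. Since $W$ is an acyclic extension of $(R,-q_R)$, this $0$-bundle is stable; so $R^\vee$ is fiberwise globally generated, and $W_R$ is defined. The projection $W_R\to U$ is surjective, with kernel the constant isotropic subbundle $M(1)$. The adjoint of $M(1)\to W_R$ is the surjection $W_R\to U\to M^\vee$. So $M(1)$ is regular in $W_R$, with reduction $\ker(U\to M^\vee)=\nu(R)$. A local section $(\mu,\nu x)$ of $W_R$ is orthogonal to $(\beta x,\nu x)$, hence
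$$q(\mu,\nu x)=\langle\mu,\nu x\rangle=-\langle\beta x,\nu x\rangle=-q_R(x).$$
Thus $W_R$ is also an acyclic extension of $(R,-q_R)$, and $W_R\cong W$ by \ref{unique}.\qed
\end{parg}

\begin{parg}\label{equations}
Let us compute $W_R$ when $R=\Ol(-g)$ and $q_R$ is given by $\sum a_is^{2g+1-i}t^i$. Here $h=g+1$, and $\nu$ has components $\nu_i=s^{g-i}t^i$ for $0\leq i\leq g$. Setting $\ell_i=a_{2i}s+a_{2i+1}t$, we have $q_R=\sum\ell_i\nu_i^2$, so we can take $\beta_i=\ell_i\nu_i$.

A section of $W_R$ consists of linear forms $\mu_i(s,t)$ and scalars $x_i$ such that $\sum(\mu_i+\ell_ix_i)\nu_i=0$. The relations $s\nu_i=t\nu_{i-1}$ are a basis of the linear syzygies of the $\nu_i$. Hence
$$\mu_i=-\ell_ix_i-sy_i+ty_{i+1}$$
for unique scalars $y_1,\dotsc,y_g$, where $y_0=y_{g+1}=0$. In these coordinates the form of $W_R$ is
$$\sum_{i=0}^g\mu_ix_i=-(sQ_1+tQ_2),$$
with $Q_1,Q_2$ as in \eqref{quadrics}, and the projection $W_R\to U$ is $(x_0,\dotsc,x_g)$.
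\end{parg}

\begin{parg}\label{compare}
Let $f$ have degree $n=2g+1-\varepsilon$, with $\varepsilon\in\{0,1\}$, and let $R=\Ol(-g)$ with the form $t^\varepsilon f$. A quasiparabolic bundle of type $f$ gives an $R$-bundle
$$\ph\colon R\la F=\sHom(V',V)(-g),\qquad q=t^\varepsilon\det.$$
We check that \emph{$F$ is stable if and only if the quasiparabolic bundle is semistable}.

We work on a fiber. A non-zero section $\psi$ of $F(-1)$ is isotropic, so $\det\psi=0$. Its kernel is a line subbundle $L'\subset V'$, and its image generates $L(-g-1)$ for a line subbundle $L\subset V$. For given $L'$ and $L$, such sections are the non-zero sections of $\sHom(V'/L',L)(-g-1)$. They exist if and only if
$$\deg L'+\deg L\geq g+1-n,$$
which for both values of $\varepsilon$ means $\deg L'+\deg L>-\frac n2$.

Take a local basis $e_1,e_2$ of $V'$ with $e_1\in L'$. The polar form of $\det$ on $(\psi,\ph)$ is
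$$\psi e_1\wedge\ph e_2+\ph e_1\wedge\psi e_2=\ph e_1\wedge\psi e_2,$$
which vanishes identically if and only if $\ph(L')\subset L$. So $\HH^0(K(F))\neq0$ exactly when some pair $(L',L)$ violates semistability.
\end{parg}

\begin{parg}
Let $n=2g+1$. By \S\ref{four} and \ref{compare}, the stack of stable quasiparabolic bundles of type $f$ is a $\Gm$-gerbe over the stack of stable unimodular $R$-bundles of rank $4$. By Theorem C and \ref{equations}, the latter is $\ma{G}_f$.

Scalars act on the line bundle
$$(\det\mathbf{R}\pi_*V)^{\otimes g}\otimes\det\mathbf{R}\pi_*V'$$
with weight $g\chi(V)+\chi(V')=2g+(1-2g)=1$. A $\Gm$-gerbe carrying a line bundle of weight one is trivial. So $\ma{G}_f$ carries a universal family, and two families with the same classifying morphism differ by a line bundle on the base. This proves Theorem A.\qed
\end{parg}

\begin{parg}\label{even}
Now let $n=2g$. We have to determine which pairs $(W',\Lambda)$ in Proposition \ref{master} correspond to bundles $F$ of rank $4$ with form $tq_0$, where $q_0\colon F\to\Ol$ is unimodular. Such an $F$ has degree zero, so $\rk\Lambda=g+1$ and $\rk W'=4$. Consider any pair with these ranks, and set $E=H\perp W'$.

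Let $\infty$ be the section $\{t=0\}$. Locally on $S$, a splitting near $\infty$ gives
$$E_\infty=H_\infty\perp W'_\infty=\mathrm{H}(\Lambda)_\infty\perp F_\infty,$$
where both first summands are unimodular of rank $2g+2$. Write these decompositions, in either order, as $H_1\perp N_1=H_2\perp N_2$, and suppose that $q$ vanishes on $N_1$. Then the projection $E_\infty\to H_1$ is isometric. Its restriction to $H_2$ is an isomorphism, since $H_1$ and $H_2$ are unimodular of the same rank. The image of $N_2$ is then orthogonal to all of $H_1$, so it is zero. Thus $N_2\subset N_1$, and $N_1=N_2$ by comparing ranks.

We deduce that the form of $F$ is divisible by $t$, say equal to $tq_0$, if and only if the form of $W'$ is divisible by $t$, say equal to $tq'$. In this case $W'_\infty$ is the radical of the polar form of $E_\infty$, and the projection $\Lambda^\perp_\infty\to F_\infty$ identifies it with $F_\infty$. If $x$ is a local section of $E$ with $x(\infty)$ in this radical, then in the chart $s=1$
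$$q(x+ty)=q(x)+t\,b(x,y)+t^2q(y)\equiv q(x)\pmod{t^2}.$$
So the value of $q(x)/t$ at $\infty$ depends only on $x(\infty)$, and we get a canonical isomorphism
\begin{equation}\label{infty}
(F_\infty,q_0)\cong(W',q').
\end{equation}
If $q_0$ is unimodular, so is $q'$. Conversely, if $q'$ is unimodular, then $q_0$ is unimodular along $\infty$ by \eqref{infty}, and away from $\infty$ because $E$ is unimodular there. By \S\ref{four}, orientations of $(F,q_0)$ then correspond to orientations of $(W',q')$.

Assume that $W'$ has the form $tq'$, with $q'$ unimodular. The polar form of $E$ degenerates only along $\infty$, with radical $W'$. So $\Lambda$ is regular if and only if it projects isomorphically onto a subbundle $\Pi\subset W_R$, that is, if it is the graph of a map $\alpha\colon\Pi\to W'$. By \ref{equations}, this graph is isotropic if and only if
$$Q_1|_\Pi=0\qquad\text{and}\qquad Q_2|_\Pi=q'\circ\alpha.$$
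\end{parg}

\begin{parg}
It remains to see when the oriented form $(F,q_0)$ is even. We work on a fiber, and write $F=V\otimes V'^\vee(-g)$ with
$$V=\Ol(i)\oplus\Ol(j),\qquad V'^\vee(-g)=\Ol(i')\oplus\Ol(j'),\qquad i+j+i'+j'=0.$$
The summands of $F$ have degrees $\pm(i+i')$ and $\pm(i+j')$. Hence
$$h^0(F(-1))=|i+i'|+|i+j'|\equiv\deg V\pmod2.$$
On the other hand, $H^0(F(-1))=H^0(\Lambda^\perp(-1))$ is the kernel of the map $H^0(E(-1))=U^\vee\to\Lambda^\vee$, which is dual to the projection $\Pi\to U$. Since $\dim\Pi=\dim U$, we get
$$h^0(F(-1))=\dim\bigl(\Pi\cap\{x_0=\dots=x_g=0\}\bigr).$$

An oriented unimodular form $(W',q')$ of rank $4$ is the same as an $\SO_4$-torsor. By \ref{even}, the stack of stable $R$-bundles $(F,tq_0)$, with $q_0$ unimodular of rank $4$, oriented and even, is therefore $[\ma{X}_f/\SO_4]$. By \S\ref{four} and \ref{compare}, the stack of semistable quasiparabolic bundles of type $f$ is a $\Gm$-gerbe over it. The restriction of $(V',V,\delta)$ to $\infty$ is a $\Gamma$-torsor which lifts the $\SO_4$-torsor, by \eqref{infty}. This defines a morphism to $[\ma{X}_f/\Gamma]$. It is a morphism of $\Gm$-gerbes over $[\ma{X}_f/\SO_4]$, hence an isomorphism, and Theorem B is proved.\qed
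\end{parg}

\begin{remark}[The moduli space for even $n$]
Let us work over an algebraically closed field of characteristic zero. The subspaces $\Pi$ with $Q_1|_\Pi=0$ and the parity required in Theorem B form a component $\ma{S}$ of the orthogonal grassmannian $\mathrm{OG}(g,2g)$, and $\ma{X}_f\to\ma{S}$ is affine. By the first fundamental theorem for $\SO_4$, the algebra of invariants is generated over $\Ol_{\ma{S}}$ by the $4\times4$ minors of $\alpha$, and the product of any two of these is determined by $Q_2|_\Pi$. So the moduli space $\ma{X}_f/\!/\Gamma$ is finite over $\ma{S}$, and projective, for every $f$. Its fiber over $\Pi$ has two points if $Q_2|_\Pi$ has rank $4$, one point if the rank is smaller, and none if it is larger. For distinct points, compare the descriptions by rank conditions in \cite{DR,Bho84} and the map of degree two in \cite{Kum}.
\end{remark}

\section{Final remarks}
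In this section we work over an algebraically closed field $k$ of any characteristic.

\subsection{The pencils which occur in Theorem A}
\begin{prop}\label{which}
A pair of quadratic forms on $k^{2g+1}$ can be brought to the form \eqref{quadrics} by a linear change of coordinates if and only if every quadric $sQ_1+tQ_2=0$, for $(s:t)\in\pr^1$, has at most one singular point.
\end{prop}
\begin{proof}
The condition means that all the polar forms have corank at most one. (In characteristic $2$ the corank is odd, and on the radical the quadratic form is the square of a linear form.) It holds for \eqref{quadrics}, since by \ref{equations} this pencil is, up to sign, the orthogonal of a line subbundle in a unimodular bundle.

For the converse we use the classical fact that two pencils of symmetric matrices in characteristic different from $2$, or two pencils of alternating matrices, are congruent over $k$ if they have the same Kronecker--Weierstrass invariants \cite{Wat,Sch}. Suppose that the corank is always at most one. If the determinant is not identically zero, there is a single Jordan block for each root, so the invariants are determined by the divisor of the determinant. If it is identically zero, there is a single pair of singular blocks and no regular part, so the invariants are again determined.

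Let $\operatorname{char}k\neq2$. By \ref{proofC}, the pencil \eqref{quadrics} has a reduction of rank one with form $f$, so its determinant is a non-zero constant times $f$. Thus all the possible invariants are realized by \eqref{quadrics}.

Let $\operatorname{char}k=2$; here we argue as in the smooth case \cite{DD}. The polar forms are alternating of odd size, so we may assume that they are those of \eqref{quadrics}. The two quadratic forms then differ from \eqref{quadrics}, for suitable $a_i$, by terms $\sum r_{2j}y_j^2$ and $\sum r_{2j-1}y_j^2$. The substitution $x_i\mapsto x_i+\sum_jc_{i+j}y_j$, with $c\in k^{2g}$, preserves this shape and the $a_i$. It adds to $r_l$ the sum of $c_l$ and a linear combination of $c_1^2,\dotsc,c_{2g}^2$. This is an \'etale, hence surjective, endomorphism of $\mathbb{G}_a^{2g}$, so we can make all the $r_l$ vanish.
\end{proof}

In particular, if $\operatorname{char}k\neq2$ and $\lambda_1,\dotsc,\lambda_{2g+1}$ are distinct, the pair $\bigl(\sum z_j^2,-\sum\lambda_jz_j^2\bigr)$ is equivalent to \eqref{quadrics} with $f=\prod(s-\lambda_jt)$. With \S\ref{qpb}, Theorem A gives the Theorem of \cite{Cas}.

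For a pencil having a member of larger corank, such as a diagonal pencil with repeated $\lambda_j$, we do not obtain a description by rank $2$ bundles. Theorem C still applies, with $R$ of larger rank; by \ref{proofC}, a regular isotropic subspace of dimension $e$ allows one to take $\rk R=2g+1-2e$.

\subsection{The moduli space for colliding points}
Let $n=2g+1$, and let $f=l_1\cdots l_n$ be a product of non-zero linear forms, with zeros $p_1,\dotsc,p_n$. A \emph{refinement} of a bundle $V'\subset V$ of type $f$ is a chain
$$V=V_0\supset V_1\supset\dots\supset V_n=V',\qquad V_{j-1}/V_j\cong\Ol_{p_j}.$$
The subsheaves $V_j(-p_{j+1}-\dots-p_n)$ filter $V'/V(-p_1-\dots-p_n)$, and in this way refinements correspond to the refined parabolic structures of \cite{KLS}. Let $\rho\colon\w{\ma{G}}_f\to\ma{G}_f$ be the scheme of refinements of the universal family.

\begin{prop}\label{geometry}
Let $g\geq2$ and $f\neq0$. Then $\ma{G}_f$ is an irreducible, normal, local complete intersection variety of dimension $2g-2$, and $-K_{\ma{G}_f}$ is the Pl\"ucker class. Its singular locus is the set $\Sigma$ of bundles for which $\ph$ vanishes at some point of $\pr^1$; this set is empty if and only if $f$ has distinct roots. The morphism $\rho$ is a crepant resolution. Thus $\w{\ma{G}}_f$ is a smooth weak Fano variety, and it deforms to the moduli space for distinct points.
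\end{prop}
\begin{proof}
We let $(l_1,\dotsc,l_n)$ vary in $B=(\mathbb{A}^2\smallsetminus\{0\})^n$, and apply Theorem A over $B$. We get $\rho\colon\w{\ma{G}}_B\to\ma{G}_B$. This morphism is projective, being the restriction of a tower of $\pr^1$-bundles to a closed subscheme. It is surjective, because $V/V'$ has a composition series with the prescribed supports.

The stack $\ma{B}un$ of rank $2$ bundles of degree zero on $\pr^1$ is smooth and irreducible of dimension $-4$. The stack of all chains is a tower of $n$ bundles with fiber $\pr^1$ over $B\times\ma{B}un$. Stability is an open condition, by \S\ref{Rb} and \ref{compare}, and the stable locus is a $\Gm$-gerbe over $\w{\ma{G}}_B$. So $\w{\ma{G}}_B\to B$ is smooth and projective, with irreducible fibers of dimension $n-3=2g-2$. These fibers are non-empty, since $Z_f$ contains the $(g-1)$-plane $\{x_0=\dots=x_g=0\}$.

Hence $\ma{G}_f$ is irreducible of dimension at most $2g-2$. It is the zero scheme of a section of $(\Sym^2\Lambda^\vee)^{\oplus2}$, where $\Lambda$ is the tautological bundle on a grassmannian of dimension $(g-1)(g+2)$. This bundle has rank $g(g-1)$ and determinant $\Ol(2g)$. So $\ma{G}_f$ is a local complete intersection of dimension $2g-2$, with canonical bundle $\Ol(-2g-1+2g)=\Ol(-1)$. In the same way $\omega_{\ma{G}_B/B}\cong\Ol(-1)$.

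If $\ph$ vanishes at the zero of a linear form $l$, then $l^2$ divides $f$ and $\ph=l\ph'$, where $\ph'\colon V'(1)\to V$ has type $f/l^2$. By \eqref{stab}, $\ph$ is stable if and only if $\ph'$ is. So $\Sigma$ is the union of the images of the $\ma{G}_{f/l^2}$. It is non-empty exactly when $f$ has a multiple root, and it has dimension at most $2g-4$.

In a family where $\ph$ vanishes nowhere, $\ph$ is locally equivalent to the diagonal matrix with entries $1$ and $f$. Then $V/V'$ is a line bundle on $\{f=0\}$, and the only refinement is $V_j=V'+V(-p_1-\dots-p_j)$. Thus $\rho$ is an isomorphism over the complement of the closed set $\Sigma_B\subset\ma{G}_B$ with fibers $\Sigma$. In particular $\ma{G}_f$ is smooth in codimension one, and it is normal by Serre's criterion.

The set $\rho^{-1}(\Sigma_B)$ lies over a proper closed subset of $B$ and contains no fiber, so it has codimension at least two in the smooth variety $\w{\ma{G}}_B$. Therefore $\omega_{\w{\ma{G}}_B/B}\cong\rho^*\Ol(-1)$, and by restriction $\omega_{\w{\ma{G}}_f}\cong\rho^*\omega_{\ma{G}_f}$. Over $\ma{G}_f\smallsetminus\Sigma$, where all units are constant, this isomorphism is a scalar multiple of the natural one. So $\rho$ is crepant, and $-K_{\w{\ma{G}}_f}$ is nef and big.

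Being crepant, $\rho$ is \'etale over the smooth locus of $\ma{G}_f$. If $\ph$ vanishes at $p$, then $V/V'$ surjects onto the plane $V_p$, and the first step of the chain at $p$ can be chosen arbitrarily. So $\rho$ has positive-dimensional fibers over $\Sigma$, and $\Sigma$ is exactly the singular locus.
\end{proof}

\end{document}
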